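\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{df*}{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\rk}{rk}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}

\title[Uniform minors and the threshold for universality]{Realization spaces of matroids\\[8pt] Uniform minors and the threshold for universality}
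\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM_k$ be the class of matroids that have neither the $k$-point line $U^2_k$ nor its dual as a minor. Baker and Lorscheid classified the foundations of the matroids in $\cM_5$. For arbitrary matroids, Mn\"ev's universality theorem rules out any comparable classification. We determine where the transition takes place.

We first prove a structure theorem for $\cM_6$, a class that contains all quaternary matroids. The realization scheme of a $3$-connected matroid in $\cM_6$ either has tangent spaces of dimension at most $4$ over every field, or is defined by linear equations and inequations. We then prove that every nonempty affine scheme of finite type over $\Z$ is, up to free parameters, the realization scheme of a matroid in $\cM_7$ of branch-width at most $3$.

It follows that the realization schemes of the matroids in $\cM_k$ satisfy Murphy's law if and only if $k\geq7$. In particular, Murphy's law fails for quaternary matroids.
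\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Write $U^r_n$ for the uniform matroid of rank $r$ on $n$ elements, and let $\cM_k$ be the class of matroids without minors of types $U^2_k$ and $U^{k-2}_k$. Every $\F_q$-representable matroid lies in $\cM_{q+2}$.

The representation theory of the first two of these classes is completely known. By Tutte's theorem, $\cM_4$ consists of the binary matroids, and such a matroid has at most one representation over any field, up to rescaling. Whittle \cite{Wh} determined the sets of fields over which a ternary matroid can be represented, and Semple and Whittle \cite{SW} extended this to $\cM_5$. Baker and Lorscheid \cite{BL} derived these results from a structure theorem for the foundation $F_M$, the pasture that governs all representations of $M$. If $M\in\cM_5$, then $F_M$ is a tensor product of copies of five explicit pastures, and there are just $12$ possibilities for the class of pastures over which $M$ is representable.

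At the other extreme lies the universality theorem of Mn\"ev \cite{Mn} and Sturmfels \cite{St}, proved for schemes by Lafforgue \cite{La} and by Lee and Vakil \cite{LV}: realization spaces of matroids are as complicated as arbitrary affine schemes. These proofs use matroids of rank $3$, and $\cM_k$ contains only finitely many simple matroids of rank $3$. They therefore leave open how far the theory of \cite{BL} can be extended along the chain $\cM_5\subset\cM_6\subset\cM_7\subset\dotsb$.

We show that there is a structure theorem for $\cM_6$ and that $\cM_7$ is already universal.

\subsection*{The realization scheme}

For a nonzero commutative ring $R$, let $P(R)=R^\times\cup\{0\}$ be the associated partial field. The functor $R\mapsto\Hom(F_M,P(R))$ of rescaling classes of representations of $M$ is represented by an affine scheme $X_M$ of finite type over $\Z$, the \emph{realization scheme} of $M$. It is the product of the realization schemes of the $3$-connected pieces of $M$. We write $X_{M,K}$ for its base change to a field $K$.

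\subsection*{The structure theorem}

In $\cM_6$, a $3$-connected matroid can have a realization space of any dimension, and there are infinitely many characteristic sets; see Example \ref{ex:spikes}. Our first result shows that large dimension arises in only one way.

\begin{df*}
A scheme is \emph{linear} if it is isomorphic to a subscheme of $\A^n_\Z$ on which finitely many polynomials of degree at most $1$ are required to vanish and finitely many others of degree at most $1$ are required to be invertible.
\end{df*}

Over a field, a linear scheme is either empty or the complement of a hyperplane arrangement in an affine space.

\begin{thmA}\label{thmA}
Let $M$ be a $3$-connected matroid without minors of types $U^2_6$ and $U^4_6$. Then at least one of the following holds.
\begin{enumerate}
\item For every field $K$, the tangent space of $X_{M,K}$ at every $K$-point has dimension at most $4$.
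\item The scheme $X_M$ is linear. Moreover, there are an integer matrix $C$ and an integer column vector $w$ such that every representation of $M$ over a local ring is, up to rescaling, given by $[\,I\mid C+wv\,]$ for a row vector $v$.
\end{enumerate}
\end{thmA}

In the second case $C$ is block diagonal, and each block, together with its part of $w$, represents a binary matroid. So $M$ resembles a spike whose legs have been replaced by binary matroids.

\begin{rem*}
Theorem \ref{thmA} is less explicit than the theorem of Baker and Lorscheid in two respects. It concerns representations over rings rather than over all pastures, and it does not list the schemes in case (1). We do not know whether the representable matroids in case (1) that are not covered by case (2) fall into finitely many classes according to their fields of representation.
\end{rem*}

\subsection*{The universality theorem}

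One more point on the line suffices to encode all polynomial equations.

\begin{thmA}\label{thmB}
Let $Y$ be a nonempty affine scheme of finite type over $\Z$. Then there is a matroid $M$ of branch-width at most $3$, without minors of types $U^2_7$ and $U^5_7$, such that $X_M$ is isomorphic to an open subscheme of some $Y\times\A^d$ that surjects onto $Y$.
\end{thmA}

Following Vakil \cite{Va}, a class of schemes satisfies \emph{Murphy's law} if every singularity of finite type over $\Z$ occurs on one of its members, up to smooth morphisms. Together, the two theorems give the exact threshold.

\begin{thmA}\label{thmC}
The realization schemes of the matroids in $\cM_k$ satisfy Murphy's law if and only if $k\geq7$.
\end{thmA}

\subsection*{Relation to earlier work}

The proof of Theorem \ref{thmA} starts from the theory of totally free matroids, due to Geelen, Oxley, Vertigan and Whittle \cite{GOVW}. They show that the large totally free quaternary matroids are free spikes, and Proposition \ref{prop:tf} adapts their inductive search to $\cM_6$. This theory, developed much further by Geelen and Whittle \cite{GW}, identifies minors that determine the representations of $M$. It does not describe the equations that $M$ imposes on the parameters of such a minor. Section \ref{sec:structure} supplies that description.

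The matroids in Theorem \ref{thmB} generalize the swirls of Oxley, Vertigan and Whittle \cite{OVW}. It is well known that circuit-hyperplanes express additive relations in a spike and multiplicative relations in a swirl; see Hlin\v{e}n\'y \cite{Hl} for related hardness results in bounded branch-width. Our construction obtains both kinds of relation in one matroid, without creating longer lines, by replacing some legs of a swirl with whirls. Singularities of realization spaces have also been studied in terms of the size of the ground set, by Corey and Luber \cite{CL}.

\subsection*{Content overview}

Section \ref{sec:background} fixes conventions and states the results we quote. In section \ref{sec:free}, we extract a sufficiently generic spike from a large tangent space. In section \ref{sec:structure}, we show that this spike controls the whole matroid and prove Theorem \ref{thmA}. Section \ref{sec:universality} contains the proof of Theorem \ref{thmB}, and section \ref{sec:applications} contains Theorem \ref{thmC} and further consequences.

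\section{Background}\label{sec:background}

\subsection{Notation}

We follow \cite{Ox} for matroid terminology. We denote the rank, corank and connectivity functions of a matroid on $E$ by $r$, $r^*$ and $\lambda$, so that
\[
\lambda(Y)=r(Y)+r(E-Y)-r(E)=r(Y)+r^*(Y)-|Y|.
\]
We write $Y+e$ for $Y\cup\{e\}$, $\co(M)$ for the cosimplification of $M$, and $W^3$ for the whirl of rank $3$. All rings are commutative.

\subsection{Representations over rings}

An \emph{$R$-representation} of a matroid $M$ of rank $r$ is a family of vectors in $R^r$, indexed by $E$, such that the determinant of $r$ of them is a unit if they form a basis of $M$ and is zero otherwise. After a basis $B$ is chosen, a representation consists of the columns of $[\,I\mid A\,]$, where $A$ has rows indexed by $B$ and columns indexed by $E-B$. We identify the representation with $A$. To \emph{rescale} $A$ is to multiply its rows and columns by units.

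The \emph{support graph} of $A$ is the bipartite graph on $E$ whose edges are the nonzero entries. Fix a spanning forest of this graph. Every rescaling class contains a unique matrix whose entries on the forest are $1$. So the rescaling classes are the $R$-points of an affine scheme $X_M$ of finite type over $\Z$. By \cite{BB} and \cite{BL}, this agrees with the definition in the introduction; see also \cite{PvZ}.

A matrix over a local ring is \emph{faithful} if each of its minors is zero or a unit. A faithful matrix $A$ represents a matroid $M[A]$, which can be read off over the residue field. For $P\subset E$, we write $A[P]$ for the submatrix with rows $P\cap B$ and columns $P-B$. Submatrices, transposes and pivots of faithful matrices are faithful, and they correspond to minors, duals and changes of basis. Over the residue field,
\begin{equation}\label{eq:cut}
\lambda(Y)\ =\ \rk A\big[B\cap Y,\ E-B-Y\big]+\rk A\big[B-Y,\ Y-B\big].
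\end{equation}

We use the following known facts.
\begin{itemize}
\item[(F1)] If $M$ is a direct sum or a $2$-sum of $M_1$ and $M_2$, then $X_M\simeq X_{M_1}\times X_{M_2}$. This follows from $F_M\simeq F_{M_1}\otimes F_{M_2}$ \cite{BLZ,BLWZ}. Duality and cosimplification do not change $X_M$ \cite{BL}.
\item[(F2)] If $M$ is regular, then $X_M=\Spec\Z$. If $M$ is binary and not regular, then $X_M=\Spec\F_2$ \cite{BL}.
\item[(F3)] Every element of a connected non-binary matroid lies in a minor of type $U^2_4$ (Bixby \cite{Bi}).
\end{itemize}

\subsection{Totally free matroids}

Two elements are \emph{clones} if exchanging them is an automorphism. The closure of a circuit contains all clones of its elements. An element $z$ of $M$ is \emph{fixed} if $M$ has no extension by a clone $z'$ of $z$ with $\{z,z'\}$ independent. A $3$-connected matroid $M$ with at least four elements is \emph{totally free} if neither $N=M$ nor $N=M^*$ has a fixed element $z$ for which $\co(N\backslash z)$ is $3$-connected.

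\begin{thm}[Geelen--Oxley--Vertigan--Whittle \cite{GOVW}]\label{thm:chain}
Let $M$ be a totally free matroid with at least five elements. Then either $M\backslash z$ or $M/z$ is totally free for some element $z$, or the ground set has a partition into pairs of clones such that $M\backslash x/y$ is totally free for each of these pairs $\{x,y\}$.
\end{thm}

\subsection{Spikes}

For $r\geq3$, the \emph{free spike} $\Lambda_r$ is the matroid on the disjoint union of $r$ \emph{legs} $L_p=\{x_p,y_p\}$ whose bases are the $r$-sets that contain at most one leg. It is self-dual, and $\Lambda_3=U^3_6$.

For units $\alpha_1,\dotsc,\alpha_r$, let $S(\alpha)$ be the matrix with rows $x_p$, columns $y_p$, diagonal entries $1+\alpha_p^{-1}$ and all other entries $1$. If $e_1,\dotsc,e_r$ is the standard basis, then up to units $S(\alpha)$ consists of the vectors
\[
x_p=e_p,\qquad y_p=e_p+\alpha_pt,\qquad\text{where}\quad t=e_1+\dotsb+e_r.
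\]
For $I\subset\{1,\dotsc,r\}$, put $h(I)=1+\sum_{p\in I}\alpha_p$. We call $\alpha$ \emph{dissociated} if $h$ is injective.

\begin{lemma}\label{lem:spike}
Let $r\geq4$. Let $(a_{pq})$ be an $r\times r$ matrix whose off-diagonal entries are units and whose $2\times2$ minors avoiding the diagonal vanish. Then it can be rescaled so that all off-diagonal entries are $1$. In particular, every representation of $\Lambda_r$ rescales to some $S(\alpha)$.
\end{lemma}

\begin{proof}
Rescale so that $a_{1q}=1$ for $q\neq1$, $a_{p2}=1$ for $p\neq2$, and $a_{23}=a_{31}=1$. The vanishing minors give, in turn, $a_{pq}=1$ for distinct $p,q\geq3$, then $a_{2q}=a_{p1}=1$ for $p,q\geq3$, and finally $a_{21}=1$. In a representation of $\Lambda_r$, the element $a_{pp}-1$ is then, up to sign, the determinant of a basis, and so it is a unit.
\end{proof}

\begin{ex}\label{ex:spikes}
The scheme $X_{\Lambda_r}$, for $r\geq4$, is the open subscheme of $\A^r$ on which all $\alpha_p$ and all $h(I)$ are invertible. The matroid $\Lambda_r$ is quaternary: take all $\alpha_p$ equal to one element of $\F_4-\F_2$.

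For a prime $\ell$, the matrix $S(-1,\dotsc,-1)$ of size $\ell+2$ over $\F_\ell$ gives a matroid that is representable only in characteristic $\ell$. It lies in $\cM_6$, since spikes are closed under duality and their rank $2$ minors have at most five points.
\end{ex}

\section{From tangent spaces to spikes}\label{sec:free}

In this section, we show that a tangent space of dimension at least $5$ yields a spike with five dissociated parameters.

\subsection{Fixed elements}

The following is proved for fields in \cite{GOVW}.

\begin{lemma}\label{lem:fixed}
If $z$ is fixed in $M$ and $R$ is a local ring, then $X_M(R)\to X_{M\backslash z}(R)$ is injective.
\end{lemma}

\begin{proof}
A coloop is not fixed, and the claim is clear for a loop. Consider two representations of $M$ in $R^r$ that agree outside $z$. Each hyperplane of $M\backslash z$ that spans $z$ defines a linear form on $R^r$, which vanishes on both vectors for $z$. Let $W$ be the common kernel of these forms over the residue field.

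Over a transcendental extension, a generic vector of $W$ lies on exactly the same hyperplanes of $M\backslash z$ as $z$. If $\dim W\geq2$, then two generic vectors of $W$ show that $z$ is not fixed. Hence $r-1$ of the forms are independent over the residue field. Their common kernel in $R^r$ is a free summand of rank $1$, and both vectors for $z$ generate it.
\end{proof}

\subsection{The totally free matroids in $\cM_6$}

\begin{prop}\label{prop:tf}
Every totally free matroid in $\cM_6$ with at least seven elements is a free spike.
\end{prop}

\begin{proof}
The $3$-connected matroids in $\cM_6$ on six elements are $M(K_4)$, $W^3$, $Q_6$, $P_6$ and $U^3_6$. Each of the first three has a point on two nontrivial lines. This point is fixed, and its deletion has a $3$-connected cosimplification. So only $P_6$ and $U^3_6=\Lambda_3$ can be totally free.

Let $M\in\cM_6$ be totally free with at least seven elements. We argue by induction, using Theorem \ref{thm:chain} and duality.

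\smallskip
\emph{Case 1: $M\backslash z$ is totally free.} Then $z$ is not fixed, so we may extend $M$ by a clone $z'$ of $z$ with $\{z,z'\}$ independent. Every subset of $E-z$ that spans $z$ also spans $z'$. We derive a contradiction.

Suppose that $M\backslash z=P_6$. Each of the three points outside the triangle of $P_6$ lies on a nontrivial line of $M$, because contracting it would otherwise give $U^2_6$. These lines pass through $z$, and the three points are not collinear. So $z$ lies on two nontrivial lines, and $z'$ is parallel to $z$.

Suppose that $M\backslash z=\Lambda_r$, and write $L_I=\bigcup_{p\in I}L_p$. Assume first that $z\notin\cl(L_I)$ for some set $I$ of size $r-2$, say $I=\{3,\dotsc,r\}$. Let $T$ be any transversal of $L_3,\dotsc,L_r$. The rank $2$ matroid $\Lambda_r/T$ has five points, so $z$ is parallel in $M/T$ to an element $e$ of $L_1\cup L_2$. Thus $z'\in\cl(T+e)=\cl(T+z)$. The circuit in $T+z+z'$ contains some $x\in T$. If $y$ is the other element of its leg, then $T+y+z$ is independent, and $z'$ is also spanned by $(T-x+y)+z$. This contradicts the uniqueness of fundamental circuits.

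Hence $z\in\cl(L_I)$ whenever $|I|=r-2$. Since $r(L_I)=|I|+1$ for $0<|I|<r$, submodularity and descending induction give $z\in\cl(L_p)$ for all $p$. Then $z$ and $z'$ both lie in $\cl(L_1)\cap\cl(L_2)$, which has rank at most $1$. So Case 1 does not occur.

\smallskip
\emph{Case 2: $E$ is a union of pairs of clones $L_1,\dotsc,L_m$, and each $M_k=M\backslash x_k/y_k$ is totally free.} Here $m\geq4$. Since $P_6$ is not a union of pairs of clones, $M_k\simeq\Lambda_{m-1}$. The remaining pairs are its legs: for $m\geq5$ the legs are the clonal classes, and for $m=4$ any pairing will do. In particular, $r(M)=m$.

Suppose that $L_1\cup L_2$ is independent. As it has rank $3$ in $M_k$ for $k\geq3$, it spans every $y_k$, and hence every $x_k$. So $m=4$. The restriction to $L_1\cup L_2\cup\{x_3,x_4\}$ is not $U^4_6$, so it has a non-spanning circuit $Z$. The closure of $Z$ is a union of pairs. It cannot contain three pairs, because $M$ has no cocircuit of size at most $2$. Thus $Z$ meets at most two pairs, and $|Z|\leq3$. This contradicts $M_k\simeq U^3_6$ for a pair $L_k$ that misses $Z$.

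So every $L_i\cup L_j$ is a circuit and, by duality, a cocircuit. A circuit that meets some pair in exactly one element must therefore meet all pairs, and so it is spanning. Hence every $m$-set containing at most one pair is a basis, and $M\simeq\Lambda_m$.
\end{proof}

\begin{cor}\label{cor:generic}
Let $M\in\cM_6$ be $3$-connected, and suppose that $X_{M,K}$ has a tangent space of dimension at least $5$ at some $K$-point. Then $M$ has a representation $A$ over a local ring that contains $S(\alpha_1,\dotsc,\alpha_5)$ as a submatrix, with $\alpha$ dissociated.
\end{cor}

\begin{proof}
By Lemma \ref{lem:fixed}, its dual and (F1), there is a minor $N$ of $M$, which is totally free or has at most three elements, such that $X_M\to X_N$ is injective on points with values in local rings. So the given tangent space $\Theta$ embeds into a tangent space of $X_{N,K}$.

A bipartite graph on at most six vertices has at most four edges outside a spanning forest. Thus $N$ has at least seven elements, and $N\simeq\Lambda_r$ by Proposition \ref{prop:tf}.

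Let $R=K\oplus\Theta^*$, where $\Theta^*$ is an ideal of square zero. Let $A$ be the tautological $R$-representation of $M$, whose image under the homomorphism $R\to K[\varepsilon]$ given by $\theta\in\Theta$ is the tangent vector $\theta$. By Lemma \ref{lem:spike}, after changing the basis and rescaling, $A$ contains some $S(\alpha_1,\dotsc,\alpha_r)$ that represents $N$. By injectivity, the $\Theta^*$-components of the $\alpha_p$ span $\Theta^*$. Five of these components are linearly independent, and the corresponding $\alpha_p$ are dissociated.
\end{proof}

\section{The structure theorem}\label{sec:structure}

Throughout this section, $M\in\cM_6$ is $3$-connected, and $A$ is a representation of $M$ over a local ring $R$, with respect to a basis $B$. We assume that $A$ contains $S(\alpha_1,\dotsc,\alpha_5)$ with $\alpha$ dissociated. The transpose of $A$ satisfies the same assumptions.

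We first subtract a matrix of rank one from $A$. We then show that the difference is block diagonal with binary blocks.

\subsection{Extensions of a dissociated spike}

\begin{lemma}\label{lem:column}
In every column of $A$, at least four of the entries in the rows $x_1,\dotsc,x_5$ are equal.
\end{lemma}

\begin{proof}
This is clear for the columns $y_p$. For another column, let $z\in R^5$ be the vector of these entries, and work in the faithful matrix $[\,S(\alpha)\mid z\,]$. We regard the subsets of $\{1,\dotsc,5\}$ as the vertices of a cube, and put
\[
f_q(I)\ =\ z_q-\sum_{k\in I}(z_k-z_q)\alpha_k .
\]
The function $f_q$ is constant on edges of direction $q$, and
\begin{equation}\label{eq:fh}
f_q-f_p\ =\ (z_q-z_p)\,h.
\end{equation}

Fix $p\neq q$ and a set $T$ of indices other than $p$ and $q$. For each of the three other indices $k$, contract $y_k$ if $k\in T$ and $x_k$ if not. The quotient of $R^5$ has the basis $t,e_p$. In it, the remaining elements of the contracted legs are unit multiples of $t$, and
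\[
e_q=h(T)\,t-e_p,\qquad z=(z_p-z_q)\,e_p+f_q(T)\,t.
\]
In particular, $z_p-z_q$ is zero or a unit. Suppose that it is a unit. Up to units, the determinant of any two of $t,x_p,y_p,x_q,y_q,z$ is $1$ or a value of $h$, $f_p$ or $f_q$ on the square $\{I\mid T\subset I\subset T+p+q\}$. As there is no minor of type $U^2_6$, we obtain:
\begin{itemize}
\item[$(*)$] If $z_p\neq z_q$, then every square with directions $p,q$ contains a zero of $h$, $f_p$ or $f_q$.
\end{itemize}

Suppose that $z$ has three distinct entries, say $z_1,z_2,z_3$. Put $\theta=(z_2-z_3)\alpha_2/(z_3-z_1)$. We claim that $h$ takes a value in $\{0,\theta,-\theta\}$ on each of the four $3$-dimensional faces with directions $1,2,3$. These faces are disjoint, so this contradicts the injectivity of $h$.

Consider such a face, and assume that $h$ has no zero on it. By \eqref{eq:fh}, no two of $f_1,f_2,f_3$ have a common zero on this face. Suppose that $f_3$ has no zero there. By $(*)$, both squares with directions $2,3$ contain a zero of $f_2$. Since $f_2$ changes by a unit along each edge of direction $1$, both squares with directions $1,2$ contain a zero of $f_2$. The same holds for $f_1$. In such a square, $f_1$ vanishes on an edge of direction $1$ and $f_2$ on an edge of direction $2$. These edges meet, which is impossible.

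So $f_3$ vanishes on an edge of direction $3$ and, by symmetry, $f_1$ vanishes on an edge of direction $1$. The two edges are disjoint, so they are joined by an edge $\{I,I+2\}$ with $2\notin I$. If $f_1(I)=f_3(I+2)=0$, then $f_3(I)=(z_2-z_3)\alpha_2$, and \eqref{eq:fh} gives $h(I)=\theta$. If $f_3(I)=f_1(I+2)=0$, we find $h(I+2)=-\theta$ in the same way. This proves the claim.

It remains to exclude the pattern $z_1=z_2\neq z_3=z_4=z_5$. Since $\alpha$ is dissociated, $f_3(I)$ then vanishes for at most one value of $I\cap\{1,2\}$, and $f_1(I)$ vanishes for at most one value of $I\cap\{3,4,5\}$. Also, $h$ has at most one zero. Choose $T\cap\{2\}$ to avoid the zeros of $f_3$, and $T\cap\{4,5\}$ to avoid those of $f_1$ and $h$. The resulting square with directions $1,3$ violates $(*)$.
\end{proof}

\subsection{Removing a matrix of rank one}\label{subsec:rankone}

For a column $j$, let $v_j$ be the common value in Lemma \ref{lem:column}. For a row $i$, define $u_i$ in the same way from the columns $y_1,\dotsc,y_5$. This gives a column vector $u$ and a row vector $v$. We put
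\[
A'\ =\ A-uv,
\]
and we let $G$ be the support graph of $A'$. By construction, each leg is an edge of $G$, and every vertex of $G$ is adjacent to at most one of the ten elements of the legs. We have $u_{x_p}=v_{y_p}=1$ and $A'_{x_py_p}=\alpha_p^{-1}$.

\begin{df}
A set $P\subset E$ \emph{avoids} a leg if it is disjoint from this leg and not adjacent to it in $G$. We call $P$ \emph{isolated} if it avoids at least three legs.
\end{df}

Suppose that $P$ avoids $L_k$ and $L_l$, where $k\neq l$. Pivot $A[P+x_l+y_k]$ on the entry $(x_l,y_k)$ and change the sign of the last column. The result is
\[
\widehat A_P\ =\ \begin{bmatrix}A'[P]&u[P]\\ v[P]&-1\end{bmatrix}.
\]
Hence $\widehat A_P$ is faithful. We label its last row by $t$ and its last column by $g$, and we put $Q_P=M[\widehat A_P]$. Taking $P=\{i,j\}$ shows that all entries of $A'$ are zero or units.

\subsection{Moving a four-point line}

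The next lemma holds for all matroids. Its proof uses the uncrossing argument familiar from Tutte's linking theorem.

\begin{df}
Let $Q$ be a matroid with two distinguished elements $t$ and $g$. A \emph{linked triple} is a $3$-element set $X\subset E(Q)-\{t,g\}$ such that $Q\backslash g$ has a minor of type $U^2_4$ on $X+t$, and $\lambda_Q(Y)\geq2$ whenever $X\subset Y\subset E(Q)-\{t,g\}$.
\end{df}

\begin{lemma}\label{lem:link}
If $Q$ has a linked triple, then it has a minor of rank $2$ on a set $\{t,g,a,b,c\}$ in which $\{t,g\}$ is a basis and $\{t,a,b,c\}$ is a four-point line.
\end{lemma}

\begin{proof}
We use induction on $|E(Q)|$. Let $X=\{a,b,c\}$ be a linked triple. Since $\lambda(\{t,g\})=2$, the element $g$ is not a coloop. So there is a minor $N=Q/F\backslash D$ on $X+t+g$ such that $F$ is independent, $Q/F$ has rank $2$, and $N\backslash g\simeq U^2_4$. We may assume that $g\in\cl_N(t)$. Then $\lambda_N(X)=1$, so $F\cup D\neq\emptyset$.

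For $z\in F\cup D$, let $Q_z$ be $Q/z$ or $Q\backslash z$, according to whether $z\in F$ or $z\in D$. By induction, we may assume that $X$ is linked in no $Q_z$. So there are sets $Y_z$ with $X\subset Y_z\subset E(Q)-\{t,g,z\}$ and $\lambda_{Q_z}(Y_z)\leq1$. Then $\lambda_Q(Y_z)=2$. By submodularity, the sets between $X$ and $E(Q)-\{t,g\}$ with $\lambda_Q=2$ are closed under intersection. Since $\bigcap Y_z=X$, we get $\lambda_Q(X)=2$, that is, $r(X)+r^*(X)=5$. So $X$ is a coindependent triangle or an independent triad.

Suppose that $X$ is a coindependent triangle. The complement of $\cl_{Q/F}(t)$ in $Q/F$ is a cocircuit of $Q$ that misses $g$. It is not contained in $X$, so it contains some $z\in D$. After relabelling $X$, the elements $t,z,b,c$ are four distinct points of $Q/F$. For every set $Y$ of $Q\backslash a$ that contains $b$ and $c$, we have $\lambda_{Q\backslash a}(Y)=\lambda_Q(Y+a)$. So $\{z,b,c\}$ is linked in $Q\backslash a$.

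Suppose that $X$ is an independent triad. The unique circuit in $F\cup X$ contains some $z\in F$. Then $X$ is a basis of $Q/(F-z)$, and in this matroid no two of $t,a,b,c$ are collinear with $z$. At most one pair in $X$ is collinear with $t$, and we may assume that $a$ is in no such pair. Contracting $a$ leaves four distinct points $t,z,b,c$. For every set $Y$ of $Q/a$ that contains $b$ and $c$, we have $\lambda_{Q/a}(Y)=\lambda_Q(Y+a)$. So $\{z,b,c\}$ is linked in $Q/a$.

In both cases the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:nolink}
If $P$ is isolated, then $Q_P$ has no linked triple.
\end{lemma}

\begin{proof}
Suppose that it has one. The matrix $\widehat A_P$ represents $Q_P$ in $R^{B\cap P}\oplus Rt$, with $g=u[P]-t$. By Lemma \ref{lem:link}, there is an independent set $F\subset P$ such that $t$ and $u[P]$ form a basis modulo $F$, and three elements of $P$ become unit multiples of
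\[
u[P]+\beta_1t,\qquad u[P]+\beta_2t,\qquad u[P]+\beta_3t,
\]
where the differences of the $\beta_i$ are units.

Say that $P$ avoids $L_1$, $L_2$ and $L_3$, and consider $A[P\cup L_1\cup L_2\cup L_3]$. If we put $t=u[P]+e_1+e_2+e_3$, then the elements of $P$ are given by the same vectors as in $Q_P$, and the legs are given by $e_k$ and $e_k+\alpha_kt$.

Let $T\subset\{2,3\}$. Contract $F$, and for $k=2,3$ contract $y_k$ if $k\in T$ and $x_k$ if not. The quotient has the basis $t,e_1$, and $u[P]=h(T)t-e_1$ in it. Up to units, the resulting minor contains the six vectors
\[
t,\qquad e_1,\qquad e_1+\alpha_1t,\qquad e_1-\big(h(T)+\beta_i\big)t\quad(i=1,2,3).
\]
By faithfulness, they form a $U^2_6$ unless $h(T)=-\beta_i$ or $h(T+1)=-\beta_i$ for some $i$. Since $h$ is injective, each $\beta_i$ excludes at most one of the four sets $T$. Thus $M$ has a minor of type $U^2_6$, a contradiction.
\end{proof}

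\subsection{The blocks}

\begin{lemma}\label{lem:separate}
The five legs lie in five different components of $G$.
\end{lemma}

\begin{proof}
Suppose not, and choose a shortest path in $G$ among all paths that join two different legs. Say it joins $L_p$ and $L_q$, and let $P$ consist of its vertices together with $L_p\cup L_q$. The first and the last interior vertex each have only one neighbour in the legs. By minimality, the other interior vertices have none. So $P$ is isolated, and it induces a path in $G$.

Rescale the rows and columns of $\widehat A_P$ indexed by $P$ so that the nonzero entries of $A'[P]$ are $1$. Then $\alpha_p=u_{x_p}v_{y_p}$ and $\alpha_q=u_{x_q}v_{y_q}$. Since $\alpha$ is dissociated, $\alpha_p\neq\pm\alpha_q$. After transposing if necessary, we may assume that $v_{y_p}\neq\pm v_{y_q}$. Among the columns $j\in P$ with $v_j\neq0$, there are therefore two, consecutive along the path, with $v_{j_1}\neq\pm v_{j_2}$.

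Let $Z$ be the subpath from $j_1$ to $j_2$. The square matrix $\widehat A_P[Z+t]$ is supported on a cycle, and its determinant $\pm v_{j_1}\pm v_{j_2}$ is nonzero. So it represents a whirl, which has a minor of type $U^2_4$ on $X+t$ for some $X\subset Z$. We show that $X$ is linked, contrary to Lemma \ref{lem:nolink}.

Suppose that $X\subset Y\subset P$ and $\lambda_{Q_P}(Y)\leq1$. Whirls are $3$-connected, so $Z\subset Y$. The row $t$ is nonzero on $j_1,j_2\in Y$. By \eqref{eq:cut}, the rows in $Y$ therefore vanish on the columns outside $Y$, and every row outside $Y$ is a multiple of the row $t$ on the columns in $Y$. A row in $P-Z$ is not adjacent to both $j_1$ and $j_2$, so for the rows in $P-Y$ this multiple is zero. Hence no edge of the path $P$ leaves $Y$, and $Y=P$. But the row $x_p$ is nonzero on the column $g\notin Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:binary}
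Let $P$ be a component of $G$. Then $\big[\,A'[P]\mid u[P]\,\big]$ represents a binary matroid $N_P$. If $P$ contains a row, then $u[P]\neq0$.
\end{lemma}

\begin{proof}
If $|P|=1$, both claims are clear, as $M$ has no coloop. Let $|P|\geq2$. By Lemma \ref{lem:separate}, $P$ is isolated and $|E-P|\geq8$, so $\lambda_M(P)\geq2$. Between $P$ and $E-P$, the matrix $A$ agrees with $uv$. So \eqref{eq:cut} shows that $u[P]$ and $v[P]$ are both nonzero.

By transposition, it suffices to show that $Q_P\backslash g$ is binary. Its support graph is connected. If it is not binary, then (F3) gives a minor of type $U^2_4$ on $X+t$ for some $X\subset P$. Let $X\subset Y\subset P$. On the rows in $Y$, each column of $A$ outside $Y$ is a linear combination of the columns of $\widehat A_P$ outside $Y$. The same holds with rows and columns exchanged. Hence $\lambda_{Q_P}(Y)\geq\lambda_M(Y)\geq2$, by \eqref{eq:cut} and the $3$-connectivity of $M$. So $X$ is linked, contrary to Lemma \ref{lem:nolink}.
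\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Assume that (1) fails. Corollary \ref{cor:generic} provides a matrix $A$ as above. We show that its block structure passes to every representation $\tilde A$ of $M$ over a local ring $\tilde R$, with respect to the same basis $B$.

A minor vanishes in $\tilde A$ if and only if it vanishes in $A$. By Lemma \ref{lem:spike}, we may assume that $\tilde A_{x_ly_k}=1$ for $k\neq l$. For a row $i$, put $\tilde u_i=\tilde A_{iy_k}$, where $\{i\}$ avoids $L_k$. This does not depend on $k$, because the difference of two such entries is a $2\times2$ minor that vanishes in $A$. Define $\tilde v_j$ in the same way. Then
\begin{equation}\label{eq:rankone}
\tilde u_i\tilde v_j\ =\ \frac{\tilde A_{iy_k}\,\tilde A_{x_lj}}{\tilde A_{x_ly_k}}
\end{equation}
whenever $\{i,j\}$ avoids two different legs $L_k$ and $L_l$.

The entries of $\tilde A'=\tilde A-\tilde u\tilde v$ are $2\times2$ minors of $\tilde A$, so $\tilde A'$ has support graph $G$. For each component $P$, the pivot of section \ref{subsec:rankone} shows that $\big[\,\tilde A'[P]\mid\tilde u[P]\,\big]$ represents $N_P$.

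Choose a matrix $[\,C_P\mid w_P\,]$ with entries in $\{0,\pm1\}$ that represents $N_P$ over $\Z$ if $N_P$ is regular, and over $\F_2$ otherwise. By Lemma \ref{lem:binary} and (F2), $\big[\,\tilde A'[P]\mid\tilde u[P]\,\big]$ rescales to this matrix. The last column need not be rescaled, because multiplying all rows by a unit and all columns by its inverse has no effect. Let $C$ be the block diagonal matrix formed by the $C_P$, and let $w$ be the column formed by the $w_P$. Then $\tilde A$ rescales to
\[
C+wv
\]
for some row vector $v$. If the column $j$ of $C$ is zero, then $v_j$ is a unit, since $M$ has no loop, and we rescale so that $v_j=1$.

Let $\mathcal L$ be the scheme of all row vectors $v$ such that $C+wv$ represents $M$ and $v_j=1$ for the zero columns of $C$. Every minor of $C+wv$ is a polynomial of degree at most $1$ in $v$, so $\mathcal L$ is linear. We have shown that $\mathcal L(\tilde R)\to X_M(\tilde R)$ is surjective.

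To see that this map is injective, let $D(C+wv)D'=C+wv'$, with $D$ and $D'$ invertible and diagonal. The right-hand side of \eqref{eq:rankone} is compatible with rescaling, and for $C+wv$ it equals $w_iv_j$. Hence $DwvD'=wv'$ and $DCD'=C$. The column $y_1$ of the first equation gives $Dw=\mu w$ for a unit $\mu$. The second equation shows that, on each component $P$, the matrix $D$ is a scalar $\mu_P$ and $D'$ is $\mu_P^{-1}$. If $P$ contains a row, then $w_P\neq0$, so $\mu_P=\mu$. It follows that $v'_j=v_j$ for the nonzero columns of $C$. For the zero columns, both entries are $1$.

Thus $\mathcal L\to X_M$ is a morphism of schemes of finite type over $\Z$ that is bijective on points with values in local rings. It is \'etale by the infinitesimal criterion. It is radicial and surjective because it is bijective on field-valued points. Hence it is an isomorphism. \qed

\section{The universality theorem}\label{sec:universality}

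In this section, we construct a family of matroids in $\cM_7$, compute their realization schemes, and prove Theorem \ref{thmB}.

\subsection{Necklaces}

A \emph{bead} is one of the following two configurations of vectors. Each has two distinguished elements $g$ and $h$, its \emph{joints}.
\begin{itemize}
\item A \emph{line bead} has the basis $g,h$ and the further vectors $g-h$ and $g-zh$, where $z$ and $1-z$ are units.
\item A \emph{whirl bead} has the basis $g,h,f$ and the further vectors $f+g$, $f+xh$ and $f+g-yh$, where $x$ and $y$ are units with $x+y=1$.
\end{itemize}
For all values of the parameters, a line bead represents $U^2_4$ and a whirl bead represents $W^3$. The triangles of the latter are
\[
\{g,\,f,\,f+g\},\qquad\{h,\,f,\,f+xh\},\qquad\{h,\,f+g,\,f+g-yh\}.
\]

A \emph{channel} of a bead is a set $S$ of non-joint elements that forms a basis together with either joint. Modulo $S$ we have $g=\ell h$ for a unit $\ell$, the \emph{gain} of $S$. A line bead has two channels, with gains $1$ and $z$. A whirl bead has the three channels
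\[
\{f+g,\ f+xh\},\qquad\{f,\ f+g-yh\},\qquad\{f+xh,\ f+g-yh\},
\]
with gains $x$, $y$ and $1$.

\begin{df}
Take $n\geq3$ beads. Their \emph{chain} is the parallel connection in which the $i$-th bead has the joints $g=e_{i-1}$ and $h=e_i$. For a unit $\gamma$, the \emph{necklace} is the image of the chain modulo $c=e_n-\gamma e_0$, with $e_0$ deleted. A \emph{transversal} is a union $S$ of one channel from each bead. Its \emph{monomial} $m(S)$ is the product of $\gamma$ with the gains of these channels.
\end{df}

Let $\mathcal P$ be the scheme of all admissible values of $\gamma$ and of the parameters of the beads. It is an affine open subscheme of an affine space over $\Z$.

\begin{prop}\label{prop:necklace}
Let $M$ be the matroid of a necklace over a field, and let $\cH$ be its set of transversals with $m(S)=1$. Then $X_M$ is isomorphic to the subscheme of $\mathcal P$ on which $1-m(S)$ vanishes for $S\in\cH$ and is invertible for all other transversals.
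\end{prop}

\begin{proof}
The matroid of the chain is the same at all points of the integral scheme $\mathcal P$. So each maximal minor of the chain is identically zero or is a unit on $\mathcal P$. Up to a unit, the determinant of a set $S$ in the necklace is
\[
\det(S,c)\ =\ \det(S,e_n)-\gamma\det(S,e_0),
\]
computed in the chain. This is identically zero or a unit, unless $S+e_0$ and $S+e_n$ are both bases of the chain.

Suppose that they are. Let $r_i$ be the rank of the $i$-th bead, and let $S_i$ be the part of $S$ in this bead, excluding $e_{i-1}$. By independence, $S_1\cup\dotsb\cup S_i$ has at most $\sum_{j\leq i}(r_j-1)$ elements, and $S_{i+1}\cup\dotsb\cup S_n$ has at most $\sum_{j>i}(r_j-1)$. Counting shows that both bounds are attained. So the first set together with $e_0$ spans the first $i$ beads, and the second set together with $e_n$ spans the others. It follows that each $S_i$ is a channel. Thus $S$ is a transversal, and
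\[
\det(S,c)\ =\ \big(1-m(S)\big)\det(S,e_n).
\]
Hence a necklace over a ring represents $M$ exactly when its parameters satisfy the stated conditions.

Conversely, take a representation of $M$ over any ring. Once a vector for the joint $g$ of a bead is fixed, there is a unique rescaling of its other elements that puts the bead in the form above. For a line bead this is clear. For a whirl bead, rescale $f$ so that the third point on the line through $f$ and $g$ is $f+g$. The remaining points are then $f+xh$ and $f+g-yh$, where $x$, $y$ and $x+y$ are units. Finally, rescale $h$ so that $x+y=1$.

Start with a vector $e_0$ for the first joint, and apply this to each bead in turn. The process ends with $e_n=\gamma e_0$ for a unit $\gamma$. The parameters obtained depend only on the rescaling class, so each class contains exactly one necklace.
\end{proof}

\begin{prop}\label{prop:M7}
The matroid of a necklace over a field lies in $\cM_7$ and has branch-width at most $3$.
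\end{prop}

\begin{proof}
Call a matroid \emph{thin} if each of its $3$-connected minors with at least four elements is $U^2_4$ or $W^3$. This property is preserved by minors, duals and parallel connections. A thin matroid of rank $2$ has at most four points. A simple thin matroid of rank $3$ is either $W^3$ or a union of two lines. It has at most seven points, because two disjoint four-point lines would give a minor of type $U^2_5$.

Let $N$ be a thin matroid, represented by vectors that span a space $V$. Let $a$ and $b$ be two of these vectors, let $\gamma\neq0$, and put $c=b-\gamma a$. Let $N_c$ be the matroid of the other vectors modulo $c$. We claim that $N_c\in\cM_7$.

A minor of $N_c$ of rank $2$ is represented in $V/\langle S,c\rangle$ for some set $S$, where $V/\langle S\rangle$ has dimension $2$ or $3$. In the first case there are at most four points. In the second case $N/S$ has at most seven points, and $c$ is a nonzero vector in the span of $a$ and $b$. So projecting from $c$ either removes a point of $N/S$ or identifies two of them, and at most six points remain. Hence $N_c$ has no minor of type $U^2_7$.

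The cocycle space of $N_c$ consists of the restrictions of those cocycles $\omega$ of $N$ with $\omega_b=\gamma\omega_a$. Its cycle space consists of the restrictions of those cycles $\zeta$ of $N$ with $\zeta_b=-\gamma^{-1}\zeta_a$. So the dual of $N_c$ arises from the thin matroid $N^*$ by the same construction, and the claim follows.

A necklace is of the form $N_c$, where $N$ is the chain extended by a parallel copy $b$ of $e_n$, and $a=e_0$. So it lies in $\cM_7$.

For the branch-width, assign $e_i$ to the $i$-th bead. Every union of consecutive beads has $\lambda\leq2$, and so does the set of non-joint elements of a bead. The latter has at most four elements and can be split into pairs. This gives a branch decomposition of width at most $3$.
\end{proof}

\subsection{Trinomial presentations}

We need equations for $Y$ that acquire no additional multiplicative relations at special points of $Y$. As in \cite{La} and \cite{LV}, we avoid such coincidences by adding free variables.

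\begin{lemma}\label{lem:trinomial}
Let $Y$ be an affine scheme of finite type over $\Z$. Then there are regular functions $\xi_1,\dotsc,\xi_N$ on some $Y\times\A^d$, with $N\geq1$, that have the following properties.
\begin{enumerate}
\item On the fibre over each point of $Y$, the $\xi_k$ are nonzero and multiplicatively independent.
\item The open subscheme $U$ on which all $\xi_k$ are invertible has a presentation
\[
U\ =\ \Spec\ \Z[\xi_1^{\pm1},\dotsc,\xi_N^{\pm1}]\,\big/\,(a_i+b_i-1\mid i=1,\dotsc,s),
\]
where the $a_i$ and $b_i$ are Laurent monomials with coefficient $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=\Spec\Z[X_1,\dotsc,X_n]/(F_1,\dotsc,F_m)$, with $n\geq1$ and all $F_j\neq0$. Adjoin free variables $\tau_i$ and $\tau_i'$, and put $\eta_i=X_i+\tau_i+\tau_i'$. After the $X_i$ are eliminated, each equation $F_j=0$ takes the form
\[
\mu_1+\dotsb+\mu_p\ =\ \nu_1+\dotsb+\nu_q,
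\]
where the $\mu_l$ and $\nu_l$ are monomials in the $\tau_i,\tau'_i,\eta_i$ with coefficient $1$, possibly repeated.

For each such equation, adjoin new free variables $\sigma,\omega_0,\dotsc,\omega_L$, where $L=\max(p,q)$, and form two sequences. The first is $\sigma,\omega_0,\dotsc,\omega_L$, with $\mu_l$ inserted just before $\omega_l$. The second is $\sigma,\omega_L,\dotsc,\omega_0$, with $\nu_l$ inserted just after $\omega_l$. The equation says that the two sequences have the same sum. Let the $\xi_k$ be all $\tau_i,\tau_i',\eta_i,\omega_l$ together with all nonempty partial sums of these sequences, where $\sigma$ and the common total are listed only once for each equation.

The coordinate ring of $Y\times\A^d$ is generated by the $\xi_k$. A complete set of relations says that each partial sum $\xi'$ is the preceding partial sum $\xi$ plus a monomial $\mu$. Writing these relations as $\xi/\xi'+\mu/\xi'=1$ gives (2).

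For (1), we show that on each fibre the $\xi_k$ are irreducible and pairwise non-proportional. This is clear for the $\tau_i,\tau_i',\eta_i,\omega_l$. A partial sum is monic of degree $1$ in its own variable $\sigma$. So it is irreducible, and it suffices to show that two partial sums for the same equation are different. Either they involve different sets of variables $\omega_l$, or they differ by a single $\mu_l$ or $\nu_l$, which is nonzero on the fibre.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Take a presentation as in Lemma \ref{lem:trinomial}. Let $\Gamma$ be the free abelian group on $\gamma,\xi_1,\dotsc,\xi_N$. Let $D\geq2$ bound the absolute values of all exponents in the $a_i$ and $b_i$. We choose beads, and we assign an element of $\Gamma$ to each of their parameters by a map $\varphi$.
\begin{itemize}
\item For each $i$, take a whirl bead with $\varphi(x_i)=a_i$ and $\varphi(y_i)=b_i$.
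\item For each $k$, take $D$ line beads whose parameters map to $\xi_k$, and $D$ line beads whose parameters map to $\xi_k^{-1}$.
\end{itemize}
Extend $\varphi$ to the free abelian group on these parameters. Call a product of one gain from each of these beads a \emph{word}; recall that every bead has a channel of gain $1$.

The kernel of $\varphi$ is generated by elements of three kinds. The first are quotients of two line parameters with equal images. The second are products of two line parameters with inverse images. The third are quotients of $x_i$ or $y_i$ by a product of distinct line parameters with the same image. Each of these generators is a quotient $\rho_j/\rho_j'$ of two words.
\begin{itemize}
\item For each $j$, take one more line bead, with parameter $w_j$, and put $\varphi(w_j)=\big(\gamma\,\varphi(\rho_j)\big)^{-1}$.
\end{itemize}

Arrange all beads in any order. Let $\Gamma_0$ be the free abelian group on $\gamma$ and all bead parameters, and put $\varphi(\gamma)=\gamma$. Then $\varphi:\Gamma_0\to\Gamma$ is surjective, and its kernel is generated by the elements $\gamma\rho_jw_j$ and $\gamma\rho_j'w_j$. These are monomials of transversals.

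Let $\cH$ be the set of all transversals $S$ with $\varphi(m(S))=1$. The equations $m(S)=1$ for $S\in\cH$ thus cut out the subtorus $\Spec\Z[\Gamma]$ of $\Spec\Z[\Gamma_0]$. Together with the equations $x_i+y_i=1$, they define $U\times\mathbb G_m$.

Let $X\subset\mathcal P$ be the subscheme on which $1-m(S)$ vanishes for $S\in\cH$ and is invertible for $S\notin\cH$. Then $X$ is the open subscheme of $U\times\mathbb G_m$ obtained by inverting $1-\varphi(z)$ for all line parameters $z$, and $1-\varphi(m(S))$ for all $S\notin\cH$. Each of these functions has the form $1-\mu$ with $1\neq\mu\in\Gamma$. By Lemma \ref{lem:trinomial}(1), none of them vanishes identically on a fibre over $Y$. Hence $X$ is an open subscheme of $Y\times\A^{d+1}$ that surjects onto $Y$.

Since $Y$ is nonempty, $X$ has a point over some field. Let $M$ be the matroid of the corresponding necklace. Then $X_M\simeq X$ by Proposition \ref{prop:necklace}, and $M$ has the other required properties by Proposition \ref{prop:M7}. \qed

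\section{Applications}\label{sec:applications}

\subsection{Singularities}

Theorem \ref{thmA} restricts the singularities of all matroids in $\cM_6$, with no assumption on connectivity.

\begin{cor}\label{cor:sing}
Let $M\in\cM_6$, and let $K$ be an algebraically closed field. Then every singular point of $X_{M,K}$ is a specialization of a singular point whose local ring has dimension at most $3$. In particular, if $X_{M,K}$ is regular in codimension $3$, then it is smooth.
\end{cor}

\begin{proof}
By (F1), $X_{M,K}$ is a product of realization spaces of $3$-connected minors of $M$. Its singular locus is the union of the preimages of the singular loci of the factors. By Theorem \ref{thmA}, a singular factor has tangent spaces of dimension at most $4$, so its singular local rings have dimension at most $3$.

Given a singular point of $X_{M,K}$, choose a factor in which its image is singular. Take the generic point of a component, through the given point, of the fibre over this image. The projection is flat, so the local ring at this generic point is singular and has dimension at most $3$.
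\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The morphism $X_M\to Y$ in Theorem \ref{thmB} is smooth and surjective. So Murphy's law holds for $k\geq7$.

For $k\leq6$, consider the vertex of the cone $t_1^2+\dotsb+t_5^2=0$ over $\Q$. Its local ring is singular, while all its localizations of dimension at most $3$ are regular. This property passes in both directions along smooth morphisms, and it is preserved by extension of scalars from $\Q$ to $\overline\Q$. By Corollary \ref{cor:sing}, this singularity does not occur on $X_M$ for any $M\in\cM_6$.
\end{proof}

\subsection{Quaternary matroids}

Since neither $U^2_6$ nor $U^4_6$ is quaternary, Theorem \ref{thmA} and Corollary \ref{cor:sing} apply to the representations of quaternary matroids over all other fields. For example:

\begin{cor}
Let $M$ be a $3$-connected quaternary matroid with $\dim X_{M,\C}\geq5$. Then $X_{M,\C}$ is the complement of a hyperplane arrangement defined over $\Q$. In particular, it is smooth, irreducible and rational, and $M$ is representable over $\Q$.
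\end{cor}

\begin{proof}
By Theorem \ref{thmA}, $X_M$ is linear. A system of rational linear equations and inequations that has a complex solution also has a rational one.
\end{proof}

\subsection{Fields of representation}

In contrast to the $12$ representation classes in $\cM_5$, every Diophantine condition on an infinite field occurs in $\cM_7$.

\begin{cor}
Let $F_1,\dotsc,F_m$ be integer polynomials with a common zero in some field. Then there is a matroid $M\in\cM_7$ of branch-width at most $3$ that is representable over an infinite field $K$ if and only if $F_1,\dotsc,F_m$ have a common zero over $K$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thmB} to the scheme $Y$ defined by the $F_j$. A $K$-point of $X_M$ maps to a $K$-point of $Y$. Conversely, the fibre over a $K$-point of $Y$ is a nonempty open subset of $\A^d_K$, which has a $K$-point because $K$ is infinite.
\end{proof}

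\end{document}
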